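# Nonlinear stability of self-generated run-and-tumble clusters in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the run-and-tumble equation with the discontinuous sign response, coupled to the elliptic equation for a chemoattractant produced by the cells. For weak bias and a long-range signal, we construct a stationary cluster and prove that it is nonlinearly and exponentially stable up to translations. This holds in every dimension, for every bounded isotropic velocity distribution with no atom at zero, and for perturbations that are small only in a weighted $L^1$ norm. For the two-velocity model we prove nonlinear stability for all parameter values, and convergence for large data when the chemical does not degrade.

## 1. Introduction

Let $\mu$ be an $O(d)$-invariant probability measure on the closed unit ball of $\mathbb R^d$, with $\mu(\{0\})=0$. Write $\Pi g=\langle g\rangle=\int g\,d\mu(v)$. For $\chi\in(0,1)$ and $\alpha\ge0$, consider

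$$
\begin{aligned}
&\partial_tf+v\cdot\nabla_xf=\langle Kf\rangle-Kf,\qquad K=1-\chi\sigma,\quad \sigma=\operatorname{sign}(v\cdot\nabla S),\\
&-\Delta S+\alpha S=\rho:=\langle f\rangle .
\end{aligned}\tag{1}
$$

Here $\nabla S=\nabla G_{\sqrt\alpha}*\rho$, where $G_a$ is the fundamental solution of $-\Delta+a^2$. A *solution* is a nonnegative mild solution $f\in C([0,\infty);L^1(dx\,d\mu))$. Where $v\cdot\nabla S=0$, we let $\sigma$ be any measurable function with values in $[-1,1]$.

Solutions exist (§2), and our results apply to every solution. By homogeneity we normalize the mass to one. Set

$$
\|g\|_\beta=\iint |g|e^{\beta|x|}dx\,d\mu,\qquad \|g\|_{\infty,\beta}=\|e^{\beta|x|}g\|_\infty ,
$$

and denote the corresponding spaces by $L^1_\beta$ and $L^\infty_\beta$. Put

$$
D=\langle v_1^2\rangle,\qquad m=\langle|v_1|\rangle,\qquad \lambda=m/D .
$$

### Previous results

For a *prescribed* signal $S$, exponential relaxation was proved by Calvez, Raoul and Schmeiser [CRS] for $d=1$. Mischler and Weng [MW] treated radial signals in any dimension, and Evans and Yoldaş [EY] treated non-radial signals. The paper [EY] also covers a weakly nonlinear model with Lipschitz response, proposed as a step towards the elliptic coupling in (1).

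For the coupled system, Calvez [C] constructed clusters with a continuum of velocities when $d=1$. When $\alpha=0$, the radial steady state of [MW] also solves (1). Calvez and Hoffmann [CH] proved nonlinear stability for the one-dimensional *parabolic* limit of (1).

The best stability result for (1) itself that I know of is due to Calvez, Favre and Hoffmann [CFH]. They take $d=1$ and two velocities, and assume that $S(t,\cdot)$ has a single critical point at all times. They prove local nonlinear stability for $\alpha=0$ and linear stability for $\alpha>0$, in a weighted $H^1$ norm. They leave open:

- higher dimensions and non-explicit steady states;
- velocity sets containing arbitrarily small speeds;
- nonlinear stability for $\alpha>0$;
- the validity of the single-peak hypothesis for $\alpha>0$.

### New results

**Theorem 1.** Let $d\ge1$, let $\mu$ be as above, and let $0\le a_0<\beta<\lambda$. There are $\chi_0,\delta_*,c,C>0$ such that the following holds whenever $0<\chi\le\chi_0$ and $0\le\sqrt\alpha\le a_0\chi$.

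1. System (1) has an $O(d)$-invariant stationary solution $F$ of mass one with $F\le C\chi^de^{-\beta\chi|x|}$. Its signal is strictly radially decreasing.
2. If $f$ is a solution of mass one and $\delta:=\|f(0)-F\|_{\beta\chi}\le\delta_*$, then there is $x_\infty$ with $\chi|x_\infty|\le C\delta$ such that
$$
\|f(t)-F(\cdot-x_\infty)\|_{\beta\chi}\le C\delta\,e^{-c\chi^2t}\qquad(t\ge0).
$$

No symmetry, regularity or boundedness of the perturbation is assumed. Nothing is assumed about the critical points of $S$.

In the setting of [CFH] we remove the restrictions on the parameters.

**Theorem 2.** Let $d=1$, $\mu=\frac12(\delta_{-1}+\delta_1)$, $0<\beta<\chi<1$ and $F=\frac\chi2e^{-\chi|x|}$. Let $f$ be a solution of mass one.

(a) For every $\alpha\ge0$ there are $\delta_*,c,C>0$ with the following property. If $\delta:=\|f(0)/F-1\|_\infty\le\delta_*$, then $S(t,\cdot)$ has exactly one critical point $X(t)$ for every $t$. Moreover $\|f(t)/F-1\|_\infty\le C\delta$, and for some $x_\infty$,
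$$
\|f(t)-F(\cdot-x_\infty)\|_\beta+|X(t)-x_\infty|\le C\delta e^{-ct}.
$$

(b) If $\alpha=0$ and $\|f(0)\|_\beta<\infty$, then $f(t)\to F(\cdot-x_\infty)$ exponentially in $L^1_\beta$, with $x_\infty=\iint(x+v)f(0)\,dx\,d\mu$. No smallness is required.

**Scope.** The threshold $\chi_0$ is not explicit. The condition on $\alpha$ in Theorem 1 says that the range $1/\sqrt\alpha$ of the signal exceeds the decay length $1/(\lambda\chi)$ of the cluster. Strong bias and short-range signals remain open outside the two-velocity model.

**Method.** We do not linearize the kinetic equation at fixed $\chi$. Instead we show that, as $\chi$ and the perturbation tend to zero at any relative rate, the nonlinear flow is approximated to first order by one parabolic semigroup. There are three ingredients:

- a diffusion approximation in operator norm (§3);
- a cancellation that gives an $L^1$ Lipschitz bound for the sign nonlinearity at the cluster (§4);
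- a Markov structure in the limiting linearized operator, which gives its spectral gap (§6).

## 2. Preliminaries

**Existence.** Solve (1) step by step with the delayed response $\sigma^k(t)=\operatorname{sign}\big(v\cdot\nabla S^k((t-1/k)_+)\big)$. Then $0\le f^k\le\bar f$, where $\partial_t\bar f+v\cdot\nabla\bar f=2\langle\bar f\rangle$ with the same initial datum.

By the Dunford–Pettis and Ascoli theorems, a subsequence satisfies $f^k\to f$ in $C([0,T];L^1_{\rm weak})$ for every $T$, and $\sigma^kf^k\rightharpoonup\sigma f$ with $|\sigma|\le1$. Convolution with $\nabla G_a$ is compact from $L^1$ to $L^1_{\rm loc}$. Hence $\sigma^k\to\operatorname{sign}(v\cdot\nabla S)$ locally in measure on $\{v\cdot\nabla S\ne0\}$, and $f$ is a solution. Exponential moments propagate because speeds are bounded.

**Harris's theorem** [HM]. Suppose a Markov kernel satisfies $\mathcal PV\le qV+A$, with $V\ge1$ and $q<1$. Suppose also that $\mathcal P(z,\cdot)\ge\eta\nu$ on $\{V\le R\}$, where $\eta>0$, $\nu$ is a probability measure and $R>2A/(1-q)$. Then $\mathcal P$ strictly contracts measures of mass zero in a norm $\int(1+\theta V)\,d|\cdot|$. Both $\theta>0$ and the contraction factor depend only on $q,A,R,\eta$.

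**Gronwall's lemma.** If $e\ge0$ is bounded and $e(t)\le A+C\int_0^t(t-s)^{-1/2}e(s)\,ds$ on $(0,T]$, then $e\le C_TA$.

**Rescaling.** In §§3–8, put $\varepsilon=\chi$ and $a=\sqrt\alpha/\chi\in[0,a_0]$, and use $\varepsilon x$ and $\varepsilon^2t$ as the space and time variables. Then $\nabla S$ is a positive multiple of $\nabla G_a*\rho$, and we normalize this multiple to one. Equation (1) becomes

$$
f(t)=P_tf(0)+\int_0^tQ_{t-s}(\sigma f)(s)\,ds,\qquad Q_t=\varepsilon^{-1}P_t(1-\Pi),\tag{2}
$$

where $P_t$ is generated by $-\varepsilon^{-1}v\cdot\nabla+\varepsilon^{-2}(\Pi-1)$. The norm in Theorem 1 becomes $\|\cdot\|:=\|\cdot\|_\beta$.

Fix $\gamma\in(\beta,\lambda)$ and define

$$
H_t=e^{tD\Delta},\qquad n_0=-x/|x|,\qquad \sigma_0=\operatorname{sign}(v\cdot n_0),\qquad \rho_*=c_*e^{-\lambda|x|},
$$

with $\int\rho_*=1$. Note that $\langle v\operatorname{sign}(v\cdot n)\rangle=mn$ for every unit vector $n$. Unless $a$ is explicitly fixed, constants are uniform in $a\in[0,a_0]$.

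## 3. Diffusion approximation in operator norm

**Lemma 3.** Use the operator norm on any of $L^1_\beta$, $L^1_\gamma$, $L^\infty_\gamma$. For small $\varepsilon$ and $0<t\le T$,
$$
\|P_t\|\le C_T,\qquad\|Q_t\|\le C_Tt^{-1/2}.
$$
For each $t>0$, $P_t\to H_t\Pi$ and $Q_t\to Q^0_t$ in norm as $\varepsilon\to0$, where $Q_t^0g=-\nabla\cdot H_t\langle vg\rangle$.

*Proof. Step 1: a local limit theorem.* Let $0=T_0<T_1<\cdots$ be the times of a rate-one Poisson process. Let $Z_N$ be the displacement at time $N$ of a particle with velocity $V_i$ on $(T_i,T_{i+1})$, where the $V_i$ are independent with law $\mu$. Let $\Gamma_t$ be the kernel of $H_t$.

We claim that, for large $N$, the law of $Z_N/\sqrt N$ is the sum of a positive measure of mass at most $Ce^{-cN}$ and a nonnegative density $q_N$ satisfying

$$
(q_N,\nabla q_N)\to(\Gamma_1,\nabla\Gamma_1)\quad\text{in }L^1_b\text{ for every }b.\tag{3}
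$$

The central limit theorem for renewal-reward processes gives weak convergence to $\Gamma_1$. For $|\theta|\le\frac12$, the function $\varphi=e^{\theta z_1}/(1-\theta v_1)$ satisfies $(v\cdot\nabla_z+\Pi-1)\varphi\le2\theta^2\varphi$. Thus $\mathbb Ee^{\theta Z_N\cdot e_1}\le3e^{2\theta^2N}$, so each exponential moment of $Z_N/\sqrt N$ stays bounded.

Put $n=\lfloor N/4\rfloor$, $L_j=T_{2j}-T_{2j-2}$ and $W_j=\frac12L_j(V_{2j-2}-V_{2j-1})$. For small $r_0,\kappa>0$, Chernoff's bound shows that the event
$$
\Omega=\{T_{2n}\le N,\ \ \#\{j\le n:|W_j|\ge r_0\}\ge\kappa N\}
$$
has probability at least $1-Ce^{-cN}$. Let $q_N$ be the law of $Z_N/\sqrt N$ restricted to $\Omega$.

Condition on everything except $T_1,T_3,\dots,T_{2n-1}$. On $\Omega$, the variable $Z_N$ is then a constant plus $\sum_{j\le n}\vartheta_jW_j$, with $\vartheta_j$ independent and uniform on $[-1,1]$. Hence
$$
|\mathbb E[e^{i\xi\cdot Z_N}1_\Omega]|\le\mathbb E\Big[1_\Omega\prod_{j\le n}\Big|\frac{\sin\xi\cdot W_j}{\xi\cdot W_j}\Big|\Big].
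$$

Given all $(L_j,|W_j|)$, the directions of the $W_j$ are independent and uniform. We have $|\sin y/y|\le(1+y^2/3)^{-1/2}$. For a uniform direction $\omega$ and some $c>0$,
$$
\mathbb E\big(1+r_0^2(\xi\cdot\omega)^2/3\big)^{-1/2}\le(1+c|\xi|^2)^{-1/4}.
$$
Indeed, the left side has a nondegenerate maximum at $0$, is less than $1$ elsewhere, and is $O(|\xi|^{-1}\log|\xi|)$ at infinity.

Thus $|\hat q_N(\xi)|\le(1+c|\xi|^2/N)^{-\kappa N/4}$, and $q_N$ is eventually bounded in every Sobolev space $H^k$. On unit cubes $I$, for large $k$,
$$
\|q\|_{C^2(I)}\le C\|q\|_{H^k(I)}^{1/2}\|q\|_{L^1(I)}^{1/2}.
$$
Together with the moment bounds, this shows that $q_N$ and its first two derivatives are eventually bounded by $C_be^{-b|z|}$, for every $b$. Ascoli's theorem now gives (3).

*Step 2: the kernels.* Let $N=t/\varepsilon^2$. Then $P_tg(x,v)=\mathbb E[g(x-\varepsilon Z_N,V(N))\mid V_0=v]$, where $V(N)$ is the velocity at time $N$. For bounded $N$ we get $\|P_t\|\le C$ and $\|Q_t\|\le C/\varepsilon\le Ct^{-1/2}$.

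Now let $N$ be large. On both $L^1_b$ and $L^\infty_b$, an operator
$$
g\mapsto\iint g(x-y,v')\,k^{v,v'}(dy)\,d\mu(v')
$$
has norm at most $\sup_{v,v'}\int e^{b|y|}\,d|k^{v,v'}|$.

Condition on the first jump time $s$ and the last jump time $N-s'$. Set aside the paths with fewer than two jumps, those with $s+s'>N/2$, and the exceptional measure from Step 1. Displacements are at most $\varepsilon N$, so these contribute at most $Ce^{-cN+\gamma\varepsilon N}\le Ce^{-cN/2}$ to $\|P_t\|$. They contribute at most $Ct^{-1/2}\sqrt Ne^{-cN/2}$ to $\|Q_t\|$.

The rest of $P_t$ has kernel
$$
k^{v,v'}(y)=\iint_{s+s'<N/2}e^{-s-s'}p_{s+s'}(y-\varepsilon sv-\varepsilon s'v')\,ds\,ds',
$$
where $p_r(y)=l^{-d}q_{N-r}(y/l)$ and $l=\varepsilon\sqrt{N-r}\in[\sqrt{t/2},\sqrt t]$.

The kernel $k^{v,0}$ annihilates the range of $1-\Pi$, and
$$
\frac{k^{v,v'}-k^{v,0}}{\varepsilon}=-\iint_{s+s'<N/2} e^{-s-s'}s'\int_0^1v'\cdot\nabla p_{s+s'}(y-\varepsilon sv-\theta\varepsilon s'v')\,d\theta\,ds\,ds'.
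$$
The shifts cost a factor at most $e^{\gamma\varepsilon(s+s')}$, so (3) gives the stated bounds. By dominated convergence, these two kernels tend to $\Gamma_t$ and $-v'\cdot\nabla\Gamma_t$ in $L^1_\gamma$, uniformly in $v,v'$. Since $\langle v\rangle=0$, the limits follow. ∎

## 4. The chemical field

Write $\nabla G_a(x)=k_a(|x|)n_0$. The function $k_a$ is positive and nonincreasing. By the Bessel formula for $G_a$, $r^{d-1}k_a(r)$ is a continuous function of $ar\in[0,\infty)$, comparable to $(1+ar)^{(d-1)/2}e^{-ar}$. Consequently, for every $\beta'>a_0$,

$$
k_a(|x-y|)\le C(1+|x-y|^{1-d})\,k_a(1+|x|)\,e^{\beta'|y|}.\tag{4}
$$

Set $w_a(r)=\min(r,1)k_a(1+r)$, and define $\phi_a$ by $\nabla G_a*\rho_*=\phi_a(|x|)n_0$.

**Lemma 4.** If $u$ is radial, then $|\nabla G_a*u|\le C\|u\|_{\infty,\beta}\,w_a(|x|)$. Moreover $cw_a\le\phi_a\le Cw_a$.

*Proof.* For $|x|\ge1$, use (4) with $\beta'<\beta$. For $|x|\le1$, use the divergence theorem and $|\Delta G_a*u|\le2\|u\|_\infty$.

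For the lower bound, let $\bar y$ be the reflection of $y$ in $\{y_1=0\}$. Then
$$
\phi_a(r)=\lambda\int_{y_1>0}\big[G_a(re_1-y)-G_a(re_1-\bar y)\big]\frac{y_1}{|y|}\rho_*(y)\,dy.
$$
The bracket is nonnegative. When $|y-e_1/2|\le1/4$, it is at least $\frac r{2(1+r)}k_a(1+r)$. ∎

Define the relative field $\xi=\xi[u]=(\nabla G_a*u)/\phi_a$, and let $\xi_\perp$ be its component orthogonal to $x$. For $d=1$, $\xi_\perp=0$. We use the uniformly local norm
$$
\|\varphi\|_{\rm ul}=\sup_z\int_{|x-z|<1}|\varphi|\,dx .
$$
It satisfies $\int e^{-\kappa|x|}|\varphi|\le C_\kappa\|\varphi\|_{\rm ul}$ for $\kappa>0$.

Since $\phi_a$ vanishes at the origin, $u\mapsto\xi$ is not bounded from $L^1$ to $L^1_{\rm loc}$. However, its tangential part is bounded, and the full field satisfies a weak-type bound.

**Lemma 5.** We have
$$
\|\xi_\perp\|_{\rm ul}+\sup_{\tau>0}\tau\|1_{|\xi|>\tau}\|_{\rm ul}\le C\|u\|,\tag{5}
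$$
$$
|\xi(x)|\le C(1+|x|^{-1})\|u\|_{\infty,\beta}.\tag{6}
$$
If $d=1$, then (6) also holds with $\|u\|$ in place of $\|u\|_{\infty,\beta}$.

*Proof.* The pointwise bounds follow from (4) and Lemma 4. They imply (5) when $d=1$.

Let $d\ge2$. By (4), $\|\xi1_{|x|\ge1}\|_{\rm ul}\le C\|u\|$. For $|x|<1$, the kernel of $\xi$ is parallel to $x-y$ and bounded by $C|x|^{-1}|x-y|^{1-d}$. The sine of the angle between $x$ and $x-y$ is at most $|y|/|x|$. Let $A$ be the operator with kernel
$$
A(x,y)=|x|^{-1}|x-y|^{1-d}\min(1,|y|/|x|).
$$
Then, for $|x|<1$,
$$
|\xi_\perp|\le CA|u|,\qquad|\xi|\le CA|u|+C|x|^{-d}\|u\|_{L^1}.
$$
The second bound follows by splitting the integral at $|y|=|x|/2$. The integral $\int_{\mathbb R^d}A(x,y)\,dx$ is finite and, by scaling, independent of $y\ne0$. Since $|x|^{-d}$ lies in weak $L^1$, (5) follows. ∎

## 5. The stationary cluster

Let $\mathcal S_t$ be the semigroup of $\partial_tu=D\Delta u-m\nabla\cdot(n_0u)$. It fixes $\rho_*$. Its drift is bounded, so its kernel has two-sided Gaussian bounds on bounded time intervals [A].

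For $0<b<\lambda$, the function $V=e^{b\sqrt{1+|x|^2}}$ satisfies
$$
D\Delta V+mn_0\cdot\nabla V=(Db(b-\lambda)+o(1))V\qquad(|x|\to\infty).
$$
By Harris's theorem, $\mathcal S_t$ decays exponentially on mass-zero functions in $L^1_b$. Also, $\mathcal S_1$ maps $L^1_b$ boundedly into $L^\infty_b$. We can therefore choose $T$ so that $\mathcal S_T\Pi$ has norm at most $1/4$ on the mass-zero subspace of $E=L^1_\gamma\cap L^\infty_\gamma$.

Let $U_t$ be the linear semigroup obtained by putting $\sigma=\sigma_0$ in (2). Then
$$
U_t=P_t+\int_0^tQ_{t-s}\sigma_0U_s\,ds,\qquad \mathcal S_t\Pi=H_t\Pi+\int_0^tQ^0_{t-s}\sigma_0\mathcal S_s\Pi\,ds.
$$
By Lemma 3 and Gronwall's lemma, $U_t$ is bounded on $E$, uniformly for $t\le T$ and small $\varepsilon$. By Fatou's lemma, $e(t)=\limsup\|U_t-\mathcal S_t\Pi\|_{E\to E}$, taken along any sequence $\varepsilon\to0$, satisfies the Gronwall inequality with $A=0$. Hence $e=0$.

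For small $\varepsilon$, $U_T$ is thus a $\frac12$-contraction of the set of nonnegative, $O(d)$-invariant elements of $E$ of mass one. Let $F$ be its fixed point. It does not depend on $a$, and uniqueness gives $U_tF=F$ for all $t$. Moreover,

$$
\|F-\rho_*\|_E\le2\|U_T\rho_*-\rho_*\|_E\to0\qquad(\varepsilon\to0).\tag{7}
$$

By Lemma 4,

$$
\nabla G_a*\langle F\rangle=\theta_\varepsilon\phi_an_0,\qquad\text{with }\theta_\varepsilon\to1\text{ uniformly in }x\text{ and }a.\tag{8}
$$

So the response generated by $F$ is exactly $\sigma_0$, and $F$ solves the coupled system. This proves part 1 of Theorem 1.

## 6. The spectral gap of the limit problem

The formal limit of (2) is $\partial_t\rho=D\Delta\rho-m\nabla\cdot(\rho\nabla S/|\nabla S|)$. Its linearization at $\rho_*$ is
$$
\mathcal Lu=D\Delta u-\nabla\cdot(mn_0u+B_au),
$$
where $B_au=m\rho_*\xi_\perp[u]$ for $d\ge2$. For $d=1$,
$$
B_au=2m\rho_*(0)\frac{(G_a'*u)(0)}{\phi_a'(0)}\,\delta_0=D(a+\lambda)\Big(\int\operatorname{sign}(y)e^{-a|y|}u\,dy\Big)\delta_0 .
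$$

By (5), or directly when $d=1$, we have $\|B_au\|_\gamma\le C\|u\|$. For measures, this norm means weighted total variation. Picard iteration in

$$
\mathcal T_tu=H_tu-\int_0^t\nabla\cdot H_{t-s}(mn_0+B_a)\mathcal T_su\,ds\tag{9}
$$

defines a mass-preserving $C_0$-semigroup on $L^1_\beta(\mathbb R^d)$.

This semigroup fixes every element of $\mathcal N=\operatorname{span}\{\partial_j\rho_*\}$. Indeed, put $\omega=x/|x|$ and $u=\rho_*\omega_j$. Then $G_a*u=\phi_a\omega_j/\lambda$, so
$$
B_au=D\rho_*\nabla\omega_j=D\nabla u-mn_0u .
$$

**Proposition 6.** For every $\eta>0$ there is $T$ such that $\operatorname{dist}(\mathcal T_Tu,\mathcal N)\le\eta\|u\|$ for all $u$ of mass zero and all $a\in[0,a_0]$.

Comparing higher spherical harmonics with the translation mode is a classical device in nondegeneracy proofs; see [L]. Our operator is not self-adjoint, so we combine this device with a Liouville theorem.

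*Proof.* Fix $a$ in Steps 1–5, and work on the complex mass-zero subspace.

*Step 1: reduction to eigenvalues.* The function $w(t)=(\mathcal T_t-\mathcal S_t)u$ solves
$$
w(t)=-\int_0^t\nabla\cdot H_{t-s}\big(mn_0w(s)+B_a\mathcal T_su\big)\,ds.
$$
Solving this equation by iteration in $L^1_\gamma$ gives $\|w(t)\|_\gamma\le C_t\|u\|$. It also gives $w(t)=H_\tau w(t-\tau)+O(\sqrt\tau\|u\|)$. Since $H_\tau:L^1_\gamma\to L^1_\beta$ is compact, so is $\mathcal T_t-\mathcal S_t$.

As $\mathcal S_t$ decays, $\mathcal T_t$ is quasi-compact. By [EN, Theorem V.3.7], it splits into an exponentially decaying part and a finite-dimensional part spanned by generalized eigenvectors with eigenvalues in $\{\operatorname{Re}z\ge0\}$. We must show that this finite-dimensional space is $\mathcal N$.

The semigroup commutes with $O(d)$, and $B_a$ vanishes on radial functions. On those functions $\mathcal T_t=\mathcal S_t$. Hence the generalized eigenvectors in question have no radial part.

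*Step 2: dimension one.* An eigenfunction is odd and solves $D(u''+\lambda u')=zu$ on $x>0$. Comparing coefficients of $\delta_0'$ gives

$$
u(0^+)=(a+\lambda)\int_0^\infty e^{-ax}u\,dx.\tag{10}
$$

For $\operatorname{Re}z\ge0$, the integrable solutions are the multiples of $e^{-\kappa x}$, with $\kappa=\lambda/2+\sqrt{\lambda^2/4+z/D}$. Condition (10) forces $\kappa=\lambda$. So $z=0$ and $u\in\mathcal N$.

A Jordan chain would give a solution $(c_1+c_2x)e^{-\lambda x}$ with $c_2\ne0$. This violates (10).

*Step 3: spherical harmonics for $d\ge2$.* Suppose $(\mathcal L-z)u\in\mathcal N$. We first improve the local integrability of $u$. We know that $B_au\in L^1$. If $u\in L^p_{\rm loc}$ with $1<p<d$, then $B_au\in L^q_{\rm loc}$ for all $q<p$. This follows from the Sobolev and Hölder inequalities and the local bound $|B_au|\le C|\nabla G_a*u|/|x|$.

For $1\le p<d$, the elliptic equation for $u$ therefore improves $L^p_{\rm loc}$ to $L^r_{\rm loc}$ whenever $1/r>1/p-1/d$. After finitely many steps, $u\in L^p_{\rm loc}$ for some $p>d$.

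Write a spherical harmonic component of $u$ as $\rho_*(r)h(r)Y(\omega)$, where $Y$ has degree $\ell\ge1$. Then

$$
\int_0^\infty\rho_*|h|\,(1+r)^{d-1}e^{\beta r}dr<\infty.\tag{11}
$$

Put $\Lambda=\ell(\ell+d-2)$. On this sector, convolution with $G_a$ is the Green operator $\mathcal G_\ell$ of $-\partial_r^2-\frac{d-1}r\partial_r+\frac\Lambda{r^2}+a^2$. Its kernel with respect to $\tau^{d-1}d\tau$ is
$$
(r\tau)^{1-d/2}I_\nu(ar_<)K_\nu(ar_>),\qquad\nu=\ell+d/2-1,
$$
where $r_<=\min(r,\tau)$ and $r_>=\max(r,\tau)$. For $a=0$, the Bessel product is replaced by $(r_</r_>)^\nu/2\nu$.

These kernels are positive. They decrease strictly with $\ell$, since the potential $\Lambda/r^2$ increases. For $\ell=1$ the kernel is $\iota(r_<)k_a(r_>)$, where $\iota$ is increasing and $cr\le\iota(r)\le Cre^{ar}$.

Define
$$
\mathcal D=\partial_r^2+\Big(\frac{d-1}r-\lambda\Big)\partial_r,\qquad M_\ell h=\frac{\lambda\,\mathcal G_\ell(\rho_*h)}{\phi_a}.
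$$
Since $m=D\lambda$, the operator $\mathcal L/D$ acts on $h$ as

$$
\mathcal Dh+\frac\Lambda{r^2}(M_\ell h-h).\tag{12}
$$

In particular, $h\in C^2(0,\infty)$.

Differentiating $G_a*\rho_*$ gives $\phi_a=\lambda\mathcal G_1\rho_*$. Thus $M_11=1$, so $M_1$ is a Markov operator. It has two further properties.

(i) For every compact $J\subset(0,\infty)$, its kernel is at least $c_J>0$ for $\tau\in J$ and all $r>0$. This follows from $\phi_a\le Cw_a$.

(ii) Under (11), $M_1|h|$ is bounded. For $r\le1$, use $\iota(r_<)k_a(r_>)\tau^{d-1}\le Cr$. For $r\ge1$, use $\iota(r_<)k_a(r_>)\le\iota(\tau)k_a(r)$. In both cases, use $\phi_a\ge cw_a$.

*Step 4: a Liouville theorem.* We claim that a real continuous function $h$ satisfying (11) is constant if, for some $\Lambda\ge d-1$,
$$
\mathcal Dh+\Lambda r^{-2}(M_1h-h)\ge0\quad\text{in distributions on }(0,\infty).
$$

Let $h^*=\sup M_1h$, which is finite by (ii). Then $(\mathcal D-\Lambda r^{-2})(h-h^*)\ge0$. The positive function $\psi=r^{1-d}e^{\lambda r}$ satisfies
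$$
(\mathcal D-\Lambda r^{-2})\psi=(d-1-\Lambda)r^{-2}\psi\le0 .
$$
By (11), $(h-h^*)/\psi\to0$ along some sequence $r\to0$ and along some sequence $r\to\infty$. The maximum principle for $h-h^*-\eta\psi$, followed by $\eta\downarrow0$, gives $h\le h^*$.

Now (i) gives
$$
0=\inf_rM_1(h^*-h)\ge c_J\int_J(h^*-h)\,d\tau
$$
for every $J$. Hence $h\equiv h^*$.

*Step 5: the spectrum for $d\ge2$.* Suppose (12) equals $zh/D$, with $\operatorname{Re}z\ge0$ and $h\ne0$. By Kato's inequality and $|M_\ell h|\le M_1|h|$, Step 4 applies to $|h|$. We may therefore assume $|h|\equiv1$. Multiplying the equation by $\bar h$ and taking real parts gives
$$
\frac{\operatorname{Re}z}D+|h'|^2+\frac{\Lambda}{r^2}\big(1-\operatorname{Re}(\bar hM_\ell h)\big)=0 .
$$
All three terms are nonnegative. So $h$ is constant and $M_\ell1=1$. This forces $\ell=1$ and $z=0$, so every eigenfunction lies in $\mathcal N$.

A Jordan chain would give a real $h$ satisfying (11) and $\mathcal Dh+(d-1)r^{-2}(M_1h-h)=1$. By Step 4, $h$ would be constant, which contradicts this equation. Hence $\mathcal T_t$ decays exponentially modulo $\mathcal N$.

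*Step 6: uniformity in $a$.* The map $a\mapsto B_a$ is norm continuous. For $d=1$ this is clear from the formula.

For $d\ge2$, the contributions of $|x|>R$ and of $|y|>R$ to $B_a$ are uniformly small as $R\to\infty$. This follows from the decay of $\rho_*$ and from Lemma 5 with a slightly smaller $\beta$.

On bounded sets, $k_{a'}/k_a\to1$ and $\phi_{a'}/\phi_a\to1$ uniformly as $a'\to a$. For the second limit, use
$$
r^{d-1}\phi_a(r)=\int_0^r(\rho_*-a^2G_a*\rho_*)\,\tau^{d-1}d\tau .
$$
Here $a\mapsto a^2G_a*\rho_*$ is continuous in $L^\infty$, because $\hat\rho_*\in L^1$. The proof of Lemma 5 bounds the absolute value of the kernel of $B_a$, so norm continuity follows.

By (9), $\mathcal T_t$ is norm continuous in $a$. Compactness of $[0,a_0]$ now makes the decay modulo $\mathcal N$ uniform. ∎

## 7. Simultaneous linearization and diffusion limit

**Proposition 7.** Fix $T>0$. Let $f$ be a solution, and put $g=f-F$ and $\delta=\|g(0)\|$. For small $\varepsilon$, $\sup_{t\le T}\|g(t)\|\le C_T\delta$. Moreover, uniformly in $f$ and $a$,
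$$
\|g(T)-\mathcal T_T\langle g(0)\rangle\|=o(\delta)\qquad\text{as }(\varepsilon,\delta)\to(0,0).
$$

*Proof. Step 1: the Lipschitz bound.* By (8), $\nabla S$ is a positive multiple of $n_0+\zeta$, where $\zeta=\xi[\langle g\rangle]/\theta_\varepsilon$.

Where $|\zeta|\le\frac12$, its direction $n$ is that of $n_0+\zeta_\perp/(1+\zeta\cdot n_0)$. There $\langle v\sigma\rangle=mn$ and $\langle|\sigma-\sigma_0|\rangle=\frac2\pi\angle(n,n_0)$. Hence, everywhere,

$$
\langle|\sigma-\sigma_0|\rangle\le C|\zeta_\perp|+C1_{|\zeta|>1/2},\tag{13}
$$
$$
|\langle v(\sigma-\sigma_0)\rangle-m\zeta_\perp|\le C\min(1,|\zeta|)|\zeta_\perp|+C1_{|\zeta|>1/2}.\tag{14}
$$

By (5) and (13),

$$
\|\langle|\sigma-\sigma_0|\rangle\|_{\rm ul}\le C\|g\|.\tag{15}
$$

Subtracting the equations for $f$ and $F$ gives
$$
g(t)=P_tg(0)+\int_0^tQ_{t-s}R(s)\,ds,\qquad R=\sigma g+(\sigma-\sigma_0)F.
$$
By (7) and (15), $\|R\|\le C\|g\|$. Lemma 3 and Gronwall's lemma give the first assertion.

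*Step 2: approximate smoothness.* Take any sequence of parameters and solutions with $\varepsilon,\delta\to0$. Define
$$
\bar g(t)=H_t\langle g(0)\rangle-\int_0^t\nabla\cdot H_{t-s}\langle vR(s)\rangle\,ds .
$$
By Lemma 3 and dominated convergence, $\|g(t)-\bar g(t)\|=o(\delta)$ for each $t>0$. Also $\bar g(t)=H_\tau\bar g(t-\tau)+O(\sqrt\tau\,\delta)$.

Fix $t>0$ and $\eta>0$. There is then $\tau>0$ such that, far enough along the sequence,

$$
g(t)=g_1+g_2,\qquad g_1=H_\tau p,\quad\|p\|\le C\delta,\quad\|g_2\|\le\eta\delta,\tag{16}
$$

with $p$ independent of $v$. In particular, $\|g_1\|_{\infty,\beta}\le C_\tau\delta$.

*Step 3: the flux.* The Gaussian decay of $\Gamma_\tau$ gives $\|\varphi H_\tau p\|\le C_\tau\|\varphi\|_{\rm ul}\|p\|$. By (15), $\|(\sigma-\sigma_0)g_1\|\le C_\tau\delta^2$. Since $\eta$ is arbitrary,
$$
\langle v\sigma g\rangle=mn_0\bar g+o(\delta)\quad\text{in }L^1_\beta.
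$$
By (7) and (15), $\|(\sigma-\sigma_0)(F-\rho_*)\|=o(\delta)$. It remains to identify
$$
J=\rho_*\langle v(\sigma-\sigma_0)\rangle.
$$

*Case $d\ge2$.* Split $\zeta=\zeta_1+\zeta_2$ according to (16). By (6), $|\zeta_1|\le C_\tau\delta(1+|x|^{-1})$. Together with (5) for $\zeta_2$, this gives
$$
\|1_{|\zeta|>1/2}\|_{\rm ul}\le C_\tau\delta^d+C\eta\delta,
$$
$$
\|\min(1,|\zeta|)\zeta_\perp\|_{\rm ul}\le C\eta\delta+C_\tau\delta\,\big\|\min(1,|\zeta|)(1+|x|^{-1})\big\|_{\rm ul}.
$$
The last norm tends to zero. Indeed, $\zeta\to0$ in measure uniformly on unit balls by (5), and $|x|^{-1}$ is locally integrable. Now (14) and $\theta_\varepsilon\to1$ give $\|J-B_a\bar g\|=o(\delta)$.

*Case $d=1$.* By Lemma 5, $\sigma=\sigma_0$ outside an interval $I=[-C\delta,C\delta]$. Let $s=G_a*\langle g\rangle$, so that $s''=a^2s-\langle g\rangle$. By (16), $\int_I|s''|\le C_\tau\delta^2+\eta\delta$. Hence, uniformly on $I$,
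$$
\partial_xS=-\phi_a'(0)\,x+s'(0)+o(\delta).
$$
Thus $J$ has mass $2m\rho_*(0)s'(0)/\phi_a'(0)+o(\delta)$ and total variation $O(\delta)$, and its support shrinks to $\{0\}$. It follows that $\|\partial_xH_r(J-B_a\bar g)\|=o(\delta)$ for each $r>0$.

*Step 4: conclusion.* In every dimension we have shown that, for almost every $s<t$,
$$
\big\|\nabla\cdot H_{t-s}\big(\langle vR(s)\rangle-(mn_0+B_a)\bar g(s)\big)\big\|=o(\delta).
$$
The left side is also at most $C\delta(t-s)^{-1/2}$. Subtract (9) from the definition of $\bar g$. By Fatou's lemma,
$$
e(t)=\limsup\delta^{-1}\|\bar g(t)-\mathcal T_t\langle g(0)\rangle\|
$$
satisfies the Gronwall inequality with $A=0$. Hence $e=0$. ∎

## 8. Proof of Theorem 1, part 2

Write $F_y=F(\cdot-y)$. We first show that

$$
\|F_y-F+y\cdot\nabla\rho_*\|=o(|y|)\qquad\text{as }(\varepsilon,y)\to0.\tag{17}
$$

The function $F_y$ is a stationary solution. The difference $g=F_y-F$ has mass zero, and $\|g\|\to0$ by (7). Given $\eta>0$, Propositions 6 and 7 therefore yield, for small $(\varepsilon,y)$, a vector $z$ with
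$$
\|g+z\cdot\nabla\rho_*\|\le2\eta\|g\| .
$$
The first moment of $g+z\cdot\nabla\rho_*$ is $y-z$, so $|y-z|\le C\eta\|g\|$. Hence $\|g+y\cdot\nabla\rho_*\|\le C\eta\|g\|$, with $C$ independent of $\eta$. This gives first $\|g\|\le C|y|$ and then (17).

Now fix $T$ from Proposition 6 with $\eta=1/16$. Let $f$ have mass one, and let $\varepsilon$ and $\delta=\|f(0)-F\|$ be small. By Proposition 7 there is $y$ with $|y|\le C\delta$ and
$$
\|f(T)-F+y\cdot\nabla\rho_*\|\le\delta/8 .
$$
By (17), $\|f(T)-F_y\|\le\delta/4$. Therefore
$$
\|f(T,\cdot+y)-F\|\le e^{\beta|y|}\delta/4\le\delta/2 .
$$

Translates of solutions are solutions, so we can iterate. We obtain points $x_j$, with $x_0=0$, such that
$$
\|f(jT,\cdot+x_j)-F\|\le2^{-j}\delta,\qquad|x_{j+1}-x_j|\le C2^{-j}\delta .
$$
Let $x_\infty=\lim x_j$. The first assertion of Proposition 7 and the bound $\|F_y-F\|\le C|y|$ give $\|f(t)-F_{x_\infty}\|\le C\delta e^{-ct}$. Undoing the rescaling completes the proof. ∎

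## 9. Two velocities: proof of Theorem 2

We return to the original variables. Put $a=\sqrt\alpha$, $n=\operatorname{sign}S_x$ and $n_0=-\operatorname{sign}x$, and keep $\|\cdot\|=\|\cdot\|_\beta$.

Given a measurable *bias* $b(t,x)\in[-1,1]$, consider the linear kinetic equation with $K=1-\chi vb$. It describes a particle that reverses direction at rate $K/2$. For $g=\rho+vj$, it reads

$$
\rho_t+j_x=0,\qquad j_t+\rho_x=-j+\chi b\rho.\tag{18}
$$

**Lemma 8.** If $b=n_0$ for $|x|\ge R$, this evolution decays exponentially on measures of mass zero in the norm $\|\cdot\|$. The constants depend only on $\chi,\beta,R$.

*Proof.* Take a smooth positive $V$ equal to $e^{\beta|x|}(1+\beta v\operatorname{sign}x)$ for $|x|\ge R+1$. In that region the generator applied to $V$ equals $-\beta(\chi-\beta)e^{\beta|x|}$. So it is at most $C-cV$ everywhere.

The reversal rates lie in $[(1-\chi)/2,1]$. Start the particle anywhere in a given bounded set. At a large fixed time, the paths with one or two reversals give a uniform lower bound for its density on $[0,1]\times\{1\}$. Apply Harris's theorem on consecutive time intervals. ∎

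### Part (a)

Put $g=f-F$ and $h=g/F$.

*Step 1: a single peak.* The signal of $F$ has derivative $\phi(|x|)n_0$, where
$$
\phi(r)=c_0I(r),\qquad I(r)=\int_0^re^{-a(r-y)-\chi y}dy,\qquad c_0=\frac{\chi^2}{2(a+\chi)}.
$$
Direct integration gives
$$
(e^{-a|\cdot|}*F)(r)\le C\big(I(r)+e^{-ar}+e^{-\chi r}\big)\le C\phi(r)/\min(r,1).
$$

Suppose $\|h\|_\infty\le\eta$, with $\eta$ small. Then $n=n_0$ outside $|x|\le C\eta$. Inside that interval, $S_{xx}=a^2S-\rho=-c_0+O(\eta)$. Hence $S_x$ has a unique zero $X$, and

$$
X=(1+O(\eta))\,\ell(g),\qquad\ell(g):=\frac1{2c_0}\int\operatorname{sign}(y)e^{-a|y|}\langle g\rangle\,dy.\tag{19}
$$

*Step 2: bounds on $[0,T]$.* As long as $\|h\|_\infty\le\eta$, the function $g$ solves the linear equation with bias $n_0$ and source $\chi v(n-n_0)\rho$. This source is supported between $0$ and $X$, and has norm at most $C|X|\le C\|g\|$. Thus
$$
\|g(t)\|+|X(t)|\le C_T\|g(0)\|.
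$$

Moreover,
$$
h_t+vh_x=\tfrac12(1+\chi vn_0)\big(h(-v)-h(v)\big)+\chi v(n-n_0)\rho/F.
$$
The homogeneous equation obeys the maximum principle. Characteristics have speed one, so the source integrates to at most $C\sup|X|$ along each of them. Therefore

$$
\|h(t)\|_\infty\le\|h(0)\|_\infty+C_T\|g(0)\|.\tag{20}
$$

For any admissible $\sigma$, the quantity $1+\|h\|_\infty$ grows at a bounded exponential rate. A continuity argument therefore gives $\|h\|_\infty\le\eta$ on $[0,T]$, provided the right side of (20) is at most $\eta/2$.

*Step 3: a renewal equation for the peak.* Let $U_t$ be the evolution with bias $n_0$, and put $\Psi(t,x)=\ell(U_t(v\delta_x))$. Duhamel's formula gives
$$
\ell(g(t))=\ell(U_tg(0))+2\chi\int_0^t\!\int_0^{X(s)}\rho(s,x)\Psi(t-s,x)\,dx\,ds.
$$

The function $\Psi$ is bounded. For each $t>0$ it is continuous at $x=0$. To see this, expand in the number of reversals and use dominated convergence: for almost all reversal times, the path weight is continuous in $x$, and the path starting at $0$ does not end at $0$.

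Set $k(t)=\chi^2\Psi(t,0)$, and let $\bar X$ solve $\bar X=\ell(U_tg(0))+k*\bar X$. We have $2\chi F(0)=\chi^2$ and $|X|\le C\eta$. So (19), dominated convergence and Gronwall's lemma give

$$
\sup_{[0,T]}|X-\bar X|\le o(1)\|g(0)\|\qquad(\eta\to0).\tag{21}
$$

By Lemma 8, $|k(t)|\le Ce^{-ct}$ and $|\ell(U_tg(0))|\le Ce^{-ct}\|g(0)\|$.

Take Laplace transforms in (18), with $b=n_0$ and initial data $(\rho,j)=(0,\delta_0)$. The solution is $\hat\rho=\frac12\operatorname{sign}(x)e^{-\kappa|x|}$, where
$$
\kappa(z)=\chi/2+\sqrt{\chi^2/4+z+z^2}.
$$
This function is analytic, with positive real part, on $\operatorname{Re}z>-\frac12(1-\sqrt{1-\chi^2})$. We obtain
$$
\hat k=\frac{a+\chi}{a+\kappa},\qquad (1-\hat k)\Big(1+\frac1z\Big)=\frac{(1+z)^2}{\kappa(a+\kappa)}.
$$

The last expression equals $1+\hat k_1$, where $k_1(t)=-k(t)+\int_t^\infty k$ decays exponentially. For small $c>0$, it has no zero in $\operatorname{Re}z\ge-c$. The Paley–Wiener theorem [GLS, Chapter 2] then says that its inverse is $1+\hat r$, with $r\in L^1(e^{ct}dt)$. Thus
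$$
\bar X=p+r*p,\qquad p(t)=\ell(U_tg(0))+\int_0^t\ell(U_sg(0))\,ds.
$$
Consequently there is $y$ such that

$$
|y|\le C\|g(0)\|,\qquad|\bar X(t)-y|\le Ce^{-ct}\|g(0)\|,\tag{22}
$$

with constants independent of $T$.

*Step 4: iteration.* The difference $f-F_y$ solves the linear equation with bias $-\operatorname{sign}(x-y)$ and a mass-zero source of norm at most $C|X-y|$. Lemma 8, (21) and (22) give
$$
\|f(T)-F_y\|\le\big(C(1+T)e^{-cT}+o(1)\big)\|g(0)\|.
$$
Choose $T$ large and then $\eta$ small, so that the factor is at most $1/4$.

After recentering at $y$, the norm $\|g\|$ has been halved. By (20), $\|h\|_\infty$ has increased by at most $C_T\|g(0)\|$. Under iteration these increases form a geometric series, so the hypothesis of Step 2 persists if $\delta_*$ is small. We conclude as in §8, using (19) for $X(t)$. ∎

### Part (b)

For $\alpha=0$, the function $u=S_x=\frac12-\int_{-\infty}^x\rho$ is nonincreasing, and $n\rho=-|u|_x$. The choice of $\sigma$ on $\{u=0\}$ is irrelevant, since $\rho=0$ almost everywhere on that set.

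Integrating (18) in $x$ gives a Jin–Xin relaxation system. We use the $L^1$ contraction idea for such systems [MN], and obtain a rate from Lemma 8.

Let $J=\int j$. Since $\int n\rho=0$, we have $J'=-J$ and $\frac d{dt}\int x\rho=J$. So $x_\infty=\int x\rho+J$ is conserved. Translate so that $x_\infty=0$.

Let $u_*=\frac12(1-e^{-\chi|x|})n_0$ be the field of $F$, and put $w=u-u_*$. Then $\int w=\int x\rho=-J$. Define
$$
b=\frac{|u|-|u_*|}{u-u_*}\in[-1,1],
$$
with $b=n_0$ where $u=u_*$. Take a smooth function $\theta$ equal to $0$ for $x\le0$ and to $1$ for $x\ge1$. Set
$$
\tilde\rho=w+J\theta',\qquad\tilde\jmath=J\theta-\int_{-\infty}^xj .
$$
Both functions lie in $L^1_\beta$, and $\int\tilde\rho=0$. From (18) for $f$ and for $F$,

$$
\tilde\rho_t+\tilde\jmath_x=0,\qquad\tilde\jmath_t+\tilde\rho_x=-\tilde\jmath+\chi b\tilde\rho+J(0)e^{-t}(\theta''-\chi b\theta').\tag{23}
$$

This is the linear kinetic equation with bias $b$ and an exponentially decaying source of mass zero. Its homogeneous evolution contracts $L^1$, so $\sup_t\|w(t)\|_{L^1}<\infty$.

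If $u(t,X)=0$, then $u$ and $u_*$ have opposite signs between $0$ and $X$. Hence

$$
\|w(t)\|_{L^1}\ge\int_0^{|X|}|u_*|\ge c\min(|X|,X^2).\tag{24}
$$

The zeros of $u$ therefore stay in a fixed bounded interval, outside which $b=n=n_0$. Lemma 8 now applies to (23) and gives exponential decay of $\|w\|$. By (24), the zeros of $u$ tend to $0$ exponentially, and so does $\|n-n_0\|_{L^1}$.

Finally, $f-F$ solves the linear equation with bias $n$ and source $\chi v(n-n_0)F$. One more application of Lemma 8 gives exponential decay of $\|f-F\|$. ∎
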